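\documentclass[12pt]{amsart}
\usepackage{amssymb,amsfonts}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{property}[thm]{Condition}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\numberwithin{equation}{section}

\let\le\leqslant
\let\ge\geqslant
\let\opn\operatorname
\let\mf\mathfrak
\newcommand\q{\mf q}
\newcommand\Z{\mathbb Z}
\newcommand\CC{\mathbb C}

\title[Long root elements and normal structure]
{Long root elements and the normal structure of Chevalley groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the normal structure theorem for a Chevalley group
$G(R)$ of rank at least $2$ over a commutative ring $R$. We assume that
$2\in R^*$ for types $B_l$, $C_l$, $F_4$, and that $3\in R^*$ and
$\mathbb F_2$ is not a quotient of $R$ for type $G_2$.
Let $H\le G(R)$ be normalized by the elementary subgroup.
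One calculation, the same for all root systems, shows that a certain entry of
the adjoint matrix of every $h\in H$ belongs to the level of $H$.
The rest is linear algebra. The proof uses neither localization, nor the
standard commutator formulas, nor reduction to the case of a field.
\end{abstract}

\maketitle

\section*{Introduction}

This article derives the normal structure theorem for Chevalley groups directly
from Chevalley's formulas. Throughout, $R$ is a commutative ring, $G$ is a
Chevalley--Demazure group scheme whose root system $\Phi$ is reduced,
irreducible and of rank at least $2$, and $E(R)\le G(R)$ is the elementary
subgroup. An ideal $\q$ of $R$ determines the relative elementary subgroup
$E(R,\q)$ and the full congruence subgroup $C(R,\q)$, see
Section~\ref{sec:notation}.

\begin{defn}
The group $G(R)$ has \emph{standard normal structure} if every subgroup $H$
normalized by $E(R)$ satisfies
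$$
E(R,\q)\le H\le C(R,\q)
$$
for exactly one ideal $\q$.
\end{defn}

Under Condition~\ref{cond} below this property was established by
Vaserstein~\cite{Vas}, using localization and Taddei's theorem~\cite{Tad} that
$E(R)$ is normal in $G(R)$; see also~\cite{AS,Abe}. Stepanov~\cite{Step} found
another proof, based on the generic element of $G$, which was later extended to
isotropic reductive groups~\cite{SS}. It finds some nontrivial root unipotent in
a noncentral subgroup by treating separately parabolic subgroups~\cite{VS},
Gauss cells, fields, and the Jacobson radical. This is done modulo the level of
$H$, so the standard commutator formula is needed to lift the unipotent back
to~$H$.

A second family of proofs computes with matrices in a minimal representation,
one type at a time. It includes the $A_2$-proof of Vavilov, Gavrilovich and
Nikolenko for $E_6$, $E_7$ and $F_4$~\cite{VG,VGN,VN}, and the reverse
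decomposition of unipotents, due to Preusser for classical groups~\cite{Pre} and
carried over to $E_6$ and $E_7$ by Vavilov~\cite{Vav}.

Our proof is closest to the second family, but it covers all types at once and
needs no weight diagrams, equations on orbits, or signs of structure constants.
It runs as follows. Let $\theta$ be the highest root and $\alpha$ a simple root
such that $\theta-\alpha$ is a root. The $\alpha$-string through $-\theta$
defines an abelian subgroup $A$ of dimension $2$ or $3$. Given $h\in H$, we use
two coordinates of the vector $he_\theta$ in the Lie algebra to write down an
element $a\in A(R)$ whose conjugate by $hx_\theta(1)h^{-1}$ normalizes $A(R)$.
Modulo $H$ the letter $h$ can be erased from the conjugating element. Two
commutators then show that the coordinate of $he_\theta$ at $\theta-\alpha$ lies
in the level of $H$. Only now do we factor out the level, so nothing has to be
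lifted. It remains to check that a subgroup on which these coordinates vanish
acts trivially on the Lie algebra.

Several ideas are borrowed. Conjugating a product of two root unipotents into a
parabolic subgroup by an element of root type is the basic move of the
$A_2$-proof. Extracting a prescribed matrix entry before passing to a quotient
ring is the approach of~\cite{Pre}. Following a root element together with its
Lie algebra vector, and recognizing the parabolic subgroup by a grading, comes
from Gvozdevsky's work on overgroups of subsystem subgroups~\cite{Gvo}, where two
orthogonal roots of a simply laced system are used. Checking an identity over
$\CC$ is a form of the generic element argument of~\cite{Step}. What we add is
the choice of $A$ and $a$ that works in every root system, including $E_8$, $C_2$
and $G_2$, and the observation that the entries it produces already suffice.

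Apart from elementary properties of root systems and complex simple Lie groups
and algebras, we use only the facts listed in Section~\ref{sec:notation}. In
particular, we do not use that $E(R)$ is normal or perfect, the description of
its centralizer, the Bruhat decomposition, or simplicity over fields.

\section{Notation}\label{sec:notation}

Rings are commutative with $1$. In a group, $[a,b]=aba^{-1}b^{-1}$.
The scheme $G$ is affine and smooth over $\Z$, and may have any isogeny type.
Its root subgroups are $X_\delta(R)=\{x_\delta(r)\mid r\in R\}$,
$\delta\in\Phi$; together they generate $E(R)$. For an ideal $\q$, the group
$E(R,\q)$ is generated by the $E(R)$-conjugates of all $x_\delta(r)$ with
$r\in\q$. The group $C(R,\q)$ consists of the elements of $G(R)$ that become
central in $G(R/\q)$.

Let $m\in\{1,2,3\}$ be the largest ratio of the squared lengths of two roots.
If $m=1$, all roots are called long. The following hypothesis is the one
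of~\cite{Step}. It passes to quotient rings and \emph{is assumed throughout}.

\begin{property}\label{cond}
The number $m$ is invertible in $R$. If $\Phi=G_2$, then moreover no residue
field of $R$ is $\mathbb F_2$; equivalently, the elements $s^2-s$, $s\in R$,
generate the unit ideal.
\end{property}

Let $L(R)=\mf t\oplus\bigoplus_{\delta\in\Phi}Re_\delta$ be the Lie algebra over
$R$ defined by a Chevalley basis. Thus $\mf t$ is the free module on the simple
coroots, $[e_\delta,e_{-\delta}]=\delta^\vee$, and
$[t,e_\delta]=\delta(t)e_\delta$ for $t\in\mf t$. The coefficient of $e_\delta$
in a vector $v$ is written $v_\delta$.

The scheme $G$ acts on $L$ by Lie algebra automorphisms, and \emph{an element of
$G(R)$ acting trivially on $L(R)$ is central}. Indeed, the kernel of the adjoint
representation of a reductive group scheme is its scheme-theoretic
center~\cite[Proposition~3.3.8]{Con}. As $L$ is the Lie algebra of the simply
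connected group, the adjoint group $G_{\mathrm{ad}}$ acts on $L$ faithfully, and
$G$ acts through the central isogeny $G\to G_{\mathrm{ad}}$.

We recall Chevalley's formulas, see~\cite[Chapters~4--7]{Car}. They are
polynomial identities over $\Z$ and hold in every ring. Let $\beta\ne\pm\delta$
be roots, and let $p$ be the largest integer with $\beta-p\delta\in\Phi$. Then
\begin{gather}
x_\delta(s)e_\beta=e_\beta+\sum_{i\ge1,\ \beta+i\delta\in\Phi}
\pm\binom{p+i}{i}s^ie_{\beta+i\delta},\label{act1}\\
\begin{gathered}
x_\delta(s)e_\delta=e_\delta,\qquad
x_\delta(s)t=t-s\delta(t)e_\delta\quad(t\in\mf t),\\
x_\delta(s)e_{-\delta}=e_{-\delta}+s\delta^\vee-s^2e_\delta.
\end{gathered}\label{act2}
\end{gather}
In each case the term linear in $s$ is given by $s\opn{ad}e_\delta$. Further,
\begin{equation}\label{comm}
[x_\beta(r),x_\delta(s)]=\prod_{i,j\ge1,\ i\beta+j\delta\in\Phi}
x_{i\beta+j\delta}(c_{ij}r^is^j),
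\end{equation}
where the factors are ordered by increasing $i+j$, the $c_{ij}$ are integers,
and $c_{1j}=\pm\binom{p+j}{j}$. Finally, the element
$w_\delta=x_\delta(-1)x_{-\delta}(1)x_\delta(-1)$ represents the reflection
$\sigma_\delta$: for every root $\beta$,
\begin{equation}\label{weyl}
w_\delta x_\beta(r)w_\delta^{-1}=x_{\sigma_\delta\beta}(\pm r),\qquad
w_\delta e_\beta=\pm e_{\sigma_\delta\beta}.
\end{equation}
The signs do not depend on $r$ and $s$.

Fix a system of simple roots and let $\theta$ be the highest root. Call a simple
root $\alpha$ \emph{marked} if $\theta-\alpha\in\Phi$. Since the rank is at least
$2$, the root $\theta$ is not simple, so marked roots exist. A marked root
$\alpha$ makes an acute angle with the long root $\theta$, whence
\begin{equation}\label{marked}
\alpha(\theta^\vee)=1,\qquad
\theta(\alpha^\vee)=|\theta|^2/|\alpha|^2\in\{1,m\}.
\end{equation}
In particular, $\theta(\alpha^\vee)$ is invertible in $R$.

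\section{The level of a subgroup}

Let $H\le G(R)$ be normalized by $E(R)$. The \emph{level} of $H$ is the ideal
$$
\q(H)=\{r\in R\mid x_\theta(rR)\subseteq H\}.
$$
Roots of the same length are conjugate under the Weyl group, so by~\eqref{weyl}
any long root may replace $\theta$ here. The first part of the next lemma is
classical, cf.~\cite{AS,Vas}, and the second is its linear analog.

\begin{lem}\label{level}
\textup{(a)} If $H\le G(R)$ is normalized by $E(R)$, then $E(R,\q(H))\le H$.

\textup{(b)} An $E(R)$-stable submodule $M\subseteq L(R)$ containing $e_\theta$
equals $L(R)$.
\end{lem}

\begin{proof}
Put $\q=\q(H)$. It suffices to show that $x_\mu(\q)\subseteq H$, respectively
$e_\mu\in M$, for all roots $\mu$; the coroots then lie in $M$ by~\eqref{act2}.
By~\eqref{weyl} this holds for long roots, and it remains to find one such short
root when $m>1$. Take adjacent simple roots $\beta$ and $\delta$, with $\beta$
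long and $\delta$ short. Let $r\in\q$ and $s\in R$. We apply~\eqref{comm}
and~\eqref{act1} with $p=0$ and discard the terms corresponding to long roots.

For $m=2$ this gives $x_{\beta+\delta}(\pm rs)\in H$, respectively
$se_{\beta+\delta}\in M$, as required. For $m=3$ it gives
\begin{align*}
f(r,s)&=x_{\beta+\delta}(\pm rs)\,x_{\beta+2\delta}(\pm rs^2)\in H,\\
u(s)&=\pm se_{\beta+\delta}\pm s^2e_{\beta+2\delta}\in M.
\end{align*}
Now $f(rs,1)^{-1}f(r,s)=x_{\beta+2\delta}\bigl(\pm r(s^2-s)\bigr)$ and
$u(s)-su(1)=\pm(s^2-s)e_{\beta+2\delta}$. Since the elements $s^2-s$ generate the
unit ideal, the short root $\beta+2\delta$ has the required property.
\end{proof}

\section{Extraction of a matrix entry}

In this section we fix a marked root $\alpha$ and put $n=\theta(\alpha^\vee)$.
The $\alpha$-string through $-\theta$ consists of the roots
$$
\gamma_i=-\theta+i\alpha,\qquad 0\le i\le n.
$$
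Its ends $\gamma_0$ and $\gamma_n=\sigma_\alpha\gamma_0$ are long.
Define the \emph{degree} of a root as the sum of its coefficients at the simple
roots other than $\alpha$, and let $d>0$ be the degree of $\theta$. All degrees
lie between $-d$ and $d$, and the roots of degree $-d$ are precisely the
$\gamma_i$. By~\eqref{comm},
$$
A=X_{\gamma_0}\cdots X_{\gamma_n}\cong\mathbb G_a^{n+1}
$$
is an abelian closed subgroup scheme of $G$, normalized by $X_\alpha$.

\begin{lem}\label{normalizes}
Given $h\in G(R)$, put
$$
v=he_\theta,\qquad y=hx_\theta(1)h^{-1},\qquad
a=x_{\gamma_0}(nv_{\theta-\alpha})\,x_{\gamma_1}(-v_\theta).
$$
Then $b=yay^{-1}$ normalizes $A(R)$.
\end{lem}

\begin{proof}
We claim that the two morphisms of $\Z$-schemes $G\times A\to G$ given by
$(h,x)\mapsto b^{\pm1}xb^{\mp1}$ factor through the closed subscheme $A$.
As $G\times A$ is smooth over $\Z$, a regular function on it that vanishes at all
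complex points is zero. Hence we may assume that $R=\CC$. Then
$$
y=\exp v,\qquad a=\exp z,\qquad\text{where }
z=nv_{\theta-\alpha}e_{\gamma_0}-v_\theta e_{\gamma_1}.
$$

Let $\kappa$ be the Killing form, scaled so that
$\kappa(e_\delta,e_{-\delta})=|\theta|^2/|\delta|^2$ for all $\delta\in\Phi$.
The root $\gamma_1=\sigma_\theta\alpha$ has the same length as $\alpha$, so
$\kappa(v,e_{\gamma_1})=nv_{\theta-\alpha}$, while
$\kappa(v,e_{\gamma_0})=v_\theta$. Thus $\kappa(v,z)=0$. The identity
$$
[e_\theta,[e_\theta,u]]=-2\kappa(e_\theta,u)e_\theta
$$
holds for $u=e_{-\theta}$, and both sides vanish on the other basis vectors.
Transporting it by $h$, we get $[v,[v,z]]=-2\kappa(v,z)v=0$. Therefore
$$
b=\exp\bigl(e^{\opn{ad}v}z\bigr)=\exp\bigl(z+[v,z]\bigr).
$$

The degree defines a grading $L(\CC)=L_{-d}\oplus\dots\oplus L_d$. Since
$z\in L_{-d}$, the vector $z+[v,z]$ has no components of positive degree, so
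bracketing with it preserves $L_{-d}$. Hence $b$ preserves $L_{-d}$ and
normalizes $\exp L_{-d}=A(\CC)$.
\end{proof}

Reading this lemma modulo $H$ produces a root unipotent.

\begin{lem}\label{entry}
If $H\le G(R)$ is normalized by $E(R)$, then
$(he_\theta)_{\theta-\alpha}\in\q(H)$ for every $h\in H$.
\end{lem}

\begin{proof}
Keep the notation of Lemma~\ref{normalizes} and put $\xi=nv_{\theta-\alpha}$.
We compute in the quotient group $HE(R)/H$, denoting elements and their images by
the same letters. Let $\bar A$ be the image of $A(R)$ and $N$ its normalizer.
Then $N$ contains $\bar A$ and the image of $X_\alpha(R)$.

In the quotient group $y=x_\theta(1)$, so Lemma~\ref{normalizes} gives
$x_\theta(1)ax_\theta(-1)\in N$. The element $x_{-\theta}(1)$ lies in $\bar A$
and commutes with $a$. Since $\sigma_\theta\gamma_0=\theta$ and
$\sigma_\theta\gamma_1=\alpha$, it follows that $N$ contains
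$$
w_{-\theta}\,a\,w_{-\theta}^{-1}=x_\theta(\pm\xi)\,x_\alpha(\pm v_\theta).
$$
Thus $x_\theta(\xi)\in N$, and so $[x_\theta(\xi),x_{\gamma_1}(1)]\in\bar A$.

Expand this commutator by~\eqref{comm}. A root
$i\theta+j\gamma_1=(i-j)\theta+j\alpha$ with $i,j\ge1$ either equals $\alpha$ or
has degree $-d$, and $c_{11}=\pm1$ because $\theta-\gamma_1$ is not a root. Hence
the commutator belongs to $x_\alpha(\pm\xi)\bar A$, and we conclude that
$x_\alpha(\xi)\in\bar A$. But $\bar A$ is abelian, so for all $r\in R$
$$
1=[x_{\gamma_{n-1}}(r),x_\alpha(\xi)]=x_{\gamma_n}(\pm n\xi r).
$$
As $\gamma_n$ is long, this means that $n\xi=n^2v_{\theta-\alpha}$ lies in
$\q(H)$. It remains to recall that $n$ is invertible in $R$.
\end{proof}

\section{Subgroups with a zero entry}

We now examine what happens when the entries of Lemma~\ref{entry} vanish. Put
$$
\mf z=\{t\in\mf t\mid\delta(t)=0\text{ for all }\delta\in\Phi\},\qquad
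D=Re_\theta\oplus\mf z.
$$
The elements of $\mf z$ are central in $L(R)$, and $X_\alpha(R)$ fixes $D$
pointwise for every simple root $\alpha$.

\begin{lem}\label{module}
Let $V\subseteq L(R)$ be a submodule stable under $X_\alpha(R)$ for all simple
roots $\alpha$. If $v_{\theta-\alpha}=0$ for all $v\in V$ and all marked
$\alpha$, then $V\subseteq D$.
\end{lem}

\begin{proof}
Replacing $V$ by $V+D$, we may assume that $D\subseteq V$. Grade $L(R)$ by the
height of roots, with $\mf t$ in height $0$. Suppose that $V\ne D$, and choose
$v\in V\smallsetminus D$ so that the height $k$ of its lowest nonzero component
$u$ is as large as possible. Then $u\notin D$, for otherwise $v-u$ would be a
better choice. For a simple root $\alpha$ and $s\in R$, the vector
$x_\alpha(s)v-v\in V$ has only components of height greater than $k$, and its
component of height $k+1$ is $s[e_\alpha,u]$. By the choice of $v$, and since $D$
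is graded,
\begin{equation}\label{fixed}
x_\alpha(s)v-v\in D,\qquad [e_\alpha,u]\in D.
\end{equation}

If $k=0$, this gives $\alpha(u)=0$ for all simple $\alpha$, so $u\in\mf z$, a
contradiction. Hence $v_\mu\ne0$ for some root $\mu\ne\theta$ of height $k$.
Since $\mu$ is not the highest root, there is a simple root $\alpha$ with
$\mu+\alpha\in\Phi\cup\{0\}$.

If $\mu=-\alpha$, then $[e_\alpha,u]=v_\mu\alpha^\vee$ lies in $\mf z$. This is
impossible, because $\beta(\alpha^\vee)\in\{-1,-m\}$ is invertible for a simple
root $\beta$ adjacent to $\alpha$.

So $\mu+\alpha$ is a root, and it differs from $\theta$ by the hypothesis on $V$.
The coordinate of $[e_\alpha,u]$ at this root gives $(p+1)v_\mu=0$, where $p$ is
the largest integer with $\mu-p\alpha\in\Phi$. As $1\le p+1\le m$, the number
$p+1$ is invertible unless $\Phi=G_2$ and $p=1$.

In this last case $\alpha$ is short and the string is
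$\mu-\alpha,\mu,\mu+\alpha,\mu+2\alpha$. Here $\mu+2\alpha\ne\theta$, since the
short simple root of $G_2$ is not marked, and $v_{\mu-\alpha}=0$ by the
definition of $k$. By~\eqref{act1} and~\eqref{fixed}, the coordinate of
$x_\alpha(s)v-v$ at $\mu+2\alpha$ is
$$
\pm3sv_{\mu+\alpha}\pm3s^2v_\mu=0.
$$
Subtracting $s$ times the same equation at $s=1$, we get $3(s^2-s)v_\mu=0$ for
all $s\in R$. By Condition~\ref{cond}, $v_\mu=0$, a contradiction.
\end{proof}

\begin{lem}\label{central}
Let $H\le G(R)$ be normalized by $E(R)$. If $(he_\theta)_{\theta-\alpha}=0$ for
all $h\in H$ and all marked $\alpha$, then $H$ is central in $G(R)$.
\end{lem}

\begin{proof}
For a simple root $\alpha$ and $x\in X_\alpha(R)$ we have
$xhe_\theta=(xhx^{-1})e_\theta$. Hence Lemma~\ref{module} applies to the span of
$He_\theta$. So for $h\in H$ we can write $he_\theta=ce_\theta+t$ with $c\in R$
and $t\in\mf z$. Now fix a marked root $\alpha$. Then
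$$
\theta(\alpha^\vee)\,he_\theta=[h\alpha^\vee,he_\theta]=c\,[h\alpha^\vee,e_\theta].
$$
The $\mf t$-component of the right-hand side is a multiple of $\theta^\vee$, so
$t\in R\theta^\vee$ by~\eqref{marked}. As $\alpha(t)=0$ and
$\alpha(\theta^\vee)=1$, we get $t=0$.

Thus $H$ preserves $Re_\theta$. Being normalized by $E(R)$, it preserves
$Rxe_\theta$ for every $x\in E(R)$. In particular, each $h\in H$ multiplies each
of the vectors
$$
e_\theta,\qquad e_{-\theta}=\pm w_\theta e_\theta,\qquad
e_\theta-\theta^\vee-e_{-\theta}=x_{-\theta}(1)e_\theta
$$
by an invertible scalar. If $he_\theta=ce_\theta$ and
$he_{-\theta}=c'e_{-\theta}$, then $h\theta^\vee=cc'\theta^\vee$. The third
vector shows that $c=c'$ and $(c^2-c)\theta^\vee=0$. Applying $\alpha$, we obtain
$c^2=c$, that is, $c=1$.

The vectors fixed by $H$ therefore form an $E(R)$-stable submodule containing
$e_\theta$. By Lemma~\ref{level}(b) the group $H$ acts trivially on $L(R)$, and
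so it is central.
\end{proof}

\section{The normal structure theorem}

\begin{thm}
Let $\Phi$ be a reduced irreducible root system of rank at least $2$, let $G$ be
a Chevalley--Demazure group scheme of type $\Phi$, and let $R$ be a commutative
ring satisfying Condition~\ref{cond}. Then every subgroup $H\le G(R)$ normalized
by $E(R)$ satisfies
$$
E(R,\q)\le H\le C(R,\q)
$$
for exactly one ideal $\q$ of $R$.
\end{thm}

\begin{proof}
Take $\q=\q(H)$. The first inclusion is Lemma~\ref{level}(a). The map
$E(R)\to E(R/\q)$ is surjective, so the image of $H$ in $G(R/\q)$ is normalized
by $E(R/\q)$. By Lemma~\ref{entry} this image satisfies the hypothesis of
Lemma~\ref{central}. Hence it is central, which is the second inclusion.

For uniqueness it suffices to show that $E(R,\mf a)\le C(R,\mf b)$ implies
$\mf a\subseteq\mf b$. Let $r\in R/\mf b$ be the image of an element of $\mf a$.
Then $x_\theta(r)$ is central in $G(R/\mf b)$, so it equals its conjugate
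$x_{-\theta}(\pm r)$ and therefore fixes $e_{-\theta}$. Now~\eqref{act2} gives
$r\theta^\vee=0$, and $r=0$ by~\eqref{marked}.
\end{proof}

\end{document}
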